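# Warm Dark Matter in B−L Inverse Seesaw for Any Modulus Branching Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** The keV singlet fermion of the $B-L$ inverse seesaw can be produced as warm dark matter when a modulus reheats the Universe to a low temperature. This scenario has required that the modulus rarely decay into the singlet: if the decay products stream freely, present data limit the branching ratio to $B<0.017$. We show that this limit disappears for a heavy modulus. The $Z'$ exchange that produces the dark matter also makes the plasma opaque to the decay products, although the singlet never equilibrates. We solve the momentum-dependent Boltzmann equation at first order in $B$, and bound its solutions to all orders, including self-scattering, annihilation and back reaction. Under explicit conditions on the opacity and the initial temperature, every $0\le B\le1$ gives $\Delta N_{\rm eff}<0.09$ and a relic abundance within 6% of the pure freeze-in value. An 80 keV singlet with a gravitationally coupled 310 TeV modulus is an example.

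## I. Introduction

Microwave background data attribute about a quarter of the present energy density to dark matter [1]. Small-scale structure tests whether it is cold or warm. Warm dark matter (WDM) candidates face two obstacles: sterile neutrinos decay into X-rays, and any keV particle that reaches equilibrium is overproduced in the standard cosmology.

El-Zant, Khalil and Sil [2] addressed both in the gauged $B-L$ inverse seesaw model [3]. One of its singlet fermions, $\chi\equiv S_1$, is light and stable, and interacts only through the $Z'$. They found that it has an acceptable abundance if a modulus $\phi$ reheats the Universe to a low temperature, provided that direct decays of $\phi$ into $\chi$ are strongly suppressed. They treated the decay products as either kinetically equilibrated or collisionless, and left the intermediate case open.

The need to suppress direct decays persists in later work. Modulus decays into light hidden particles overproduce dark radiation [4,5]. Recent studies of freeze-in assume that such decays are negligible [6], or constrain them with the products streaming freely [7,8].

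Scattering of energetic decay products has also been considered. Hisano, Kohri and Nojiri [9], and later Kim, Hong and Shin [10], followed the mean energy loss of weak-scale relics. Conlon and Marsh [11] studied rare scatterings of axionic dark radiation, and Jaeckel and Yin [12] gave conditions for the Universe to be transparent to decay products. We take the idea of energy loss from these works. We use it where the plasma is opaque and the light particle may receive all of the modulus energy, which makes the problem nonlinear.

We find that a single opacity $\xi$ controls the outcome. We solve the intermediate case for every $\xi$ at first order in the branching ratio. Our main result, Eq. (25), holds to all orders and removes the dark radiation limit on the branching ratio for $\xi\ge2000$.

Section II reviews the collisionless limit. Section III derives the properties of reheating that we need, and Section IV gives the interaction rates. The Boltzmann equation is analysed in Section V. We conclude in Section VI.

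## II. Decay Products in the Collisionless Scenario

Let a pressureless field $\phi$, of mass $m_\phi$ and width $\Gamma$, dominate the Universe. The reheat temperature is $T_{RH}=(90/\pi^2g_*)^{1/4}(\Gamma M_P)^{1/2}$, with $M_P$ the reduced Planck mass.

A fraction $B$ of the decay energy goes into $\chi$ particles of mean energy $\bar E$, equally in both helicities. A two-body decay has $\bar E=m_\phi/2$. The parameter $B_\chi$ of Ref. [2] assigns an energy $m_\chi$ to each particle, so it corresponds to $Bm_\chi/\bar E$.

We are interested in $T_{RH}\sim10$ MeV. We therefore take a plasma of massless photons, $e^\pm$ and neutrinos, with fixed $g_*=43/4$, and neglect $m_\chi$ during reheating. Let $\rho_r$ be the total radiation density, including $\chi$, and let $\delta=\rho_\chi/\rho_r$. Its limiting value $\delta_\infty$ gives

$$\Delta N_{\rm eff}=\frac{43}{7}\,\frac{\delta_\infty}{1-\delta_\infty}\tag{1}$$

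at the onset of nucleosynthesis. The same number bounds the kinetic energy of $\chi$ afterwards.

Without collisions, $\delta_\infty=B$. The limit $\Delta N_{\rm eff}<0.107$ (95% C.L.) [13] then requires

$$B<0.017 .\tag{2}$$

Reference [2] judged collisions to be negligible well below $T_{RH}=0.1$ GeV by evaluating the rate at momenta $p\sim T$. However, the rate is proportional to $p$, and $\bar E/T_{RH}$ can be as large as $10^7$.

## III. Background Evolution During Reheating

We measure time in units of $\Gamma^{-1}$ and energy densities in units of $\Gamma^2M_P^2$. Collisions conserve $\rho_r$, so the background obeys the usual equations [14,15] for every $B$:

$$\rho_\phi a^3=\Phi e^{-t},\qquad R\equiv\rho_ra^4,\qquad \dot R=\Phi\,ae^{-t},\qquad 3H^2=\rho_\phi+\rho_r .\tag{3}$$

Here $\Phi$ is constant. We use the standard solution, for which $H\to2/(3t)$ and $\rho_r\to4/(5t)$ as $t\to0$.

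Define

$$G=\frac{\rho_r^2}{\rho_\phi},\qquad D(t,t_1)=a(t)\int_t^{t_1}\frac{\rho_r}{a}\,dt',\qquad J=\int_0^\infty Ge^{-t}dt,\qquad L=\Big\langle\frac1{D(t)}\Big\rangle_R ,\tag{4}$$

where $D(t)=D(t,\infty)$ and $\langle\cdot\rangle_R$ is the average with weight $dR/R(\infty)$. We will need the following bounds:

$$G\ge\tfrac{12}{25},\qquad \dot G\ge0,\qquad \rho_r\le\tfrac{4}{5t},\tag{5a}$$

$$D(t,t_1)\ge\tfrac{12}{25}\,[1-R(t)/R(t_1)],\tag{5b}$$

$$D(t)\le\tfrac65,\qquad \tfrac{15}{8}\le L\le\tfrac{29}{6},\tag{5c}$$

$$\int_0^t\rho_rR\,dt'\le\tfrac{27}{25}R(t),\tag{5d}$$

$$\tfrac{12}{25}\le J\le\tfrac35 .\tag{5e}$$

To derive them, set $\omega=\rho_r/(3H^2)$ and $y=H\omega$, which start at $(0,2/5)$. Equation (3) gives

$$\dot H=-\tfrac12(3+\omega)H^2,\qquad \dot\omega=(1-\omega)(1-y).$$

Hence $1/2\le Ht\le2/3$, and for any constant $C\ge0$,

$$\omega\frac{d}{dt}(y+C\omega)=(1-\omega)(1-y)(y+C\omega)-\tfrac12(3+\omega)y^2 .\tag{6}$$

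For $C=1/5$, the right side equals $-(3+\omega)\omega^2/50$ on the line $5y=2-\omega$. For $C=1/3$, it equals $-[3(1-\omega)(3-4\omega)+4\omega^3]/72$ on the line $6y=3-2\omega$. The latter is also negative: its first term is at least $-3/16$, and is negative only where $4\omega^3>27/16$.

The right side of Eq. (6) is concave in $y$ and non-negative at $y=0$, so it stays negative above each line. The solution cannot cross them, and

$$5y\le2-\omega,\qquad 6y\le3-2\omega .$$

Direct differentiation now gives

$$\frac{d\ln G}{dt}=\frac{2-\omega-5y}{\omega}\ge0,\qquad \frac{d\ln(GR/a)}{dt}=\frac{3-2\omega-6y}{\omega}\ge0 .$$

The first inequality, with $G(0)=12/25$ and $\rho_r=3yH$, proves (5a). Writing $\rho_r/a=(GR/a)\dot R/R^2$ and using the second proves (5b).

For (5c), use Eq. (6) with $C=0$ and $y\le2/5$:

$$\frac{d}{dt}\frac1y=\frac{(3+\omega)/2-(1-\omega)(1/y-1)}{\omega}\le2 .$$

Thus $1/y\le5/2+2t$. With $v=a(t)/a(t')$ we have $D(t)=3\int_0^1y(t')\,dv$, where $tv^{-3/2}\le t'\le tv^{-2}$. The bounds $y\le2/5$ and $y\le H$ give $D\le6/5$ and $D\le4/(5t)$. Jensen's inequality gives

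$$D(t)\ge\int_0^1\frac{3v^2\,dv}{5v^2/2+2t}\ge\frac1{3/2+2t}.$$

Integration by parts gives $\langle t\rangle_R=1+\langle Ht\rangle_R\in[3/2,5/3]$. The bounds on $L$ follow.

For (5d), let $V=R^{-1}\int_0^t\rho_rR\,dt'+3y/2$. It starts at $27/25$ and obeys

$$\omega\dot V=(1-\omega)\left(3y-\tfrac34y^2-V\right).$$

Since $3y-3y^2/4\le27/25$ for $y\le2/5$, $V$ never exceeds $27/25$.

The lower bound in (5e) follows from (5a). For the upper bound, put $w=5y/2$ and integrate the identity

$$\frac{d}{dt}\frac{ye^{-t}}{1-\omega}=e^{-t}\,[H(1-w)-G].$$

This gives $J=\frac25+\int_0^\infty e^{-t}H(1-w)\,dt$. Since $G=3y^2/(1-\omega)$, Eq. (5a) means that $\omega\ge1-w^2$. Therefore $H(1-w)\le\frac25\,w/(1+w)\le\frac15$, which proves (5e).

## IV. WDM Interactions in the B−L Model with Inverse Seesaw

The model [2,3] contains right-handed neutrinos and singlets $S_{1,2}$ of $B-L$ charge $\mp2$. The field $S_2$ takes part in the inverse seesaw, while $S_1$ does not mix with neutrinos. As in the abundance calculation of Ref. [2], we keep one light Weyl fermion $\chi=S_1$. At low energy, $Z'$ exchange gives $\mathcal L=-j^\mu j_\mu/(2\Lambda^2)$, where $j^\mu$ is the $B-L$ current and $\Lambda=M_{Z'}/g_{B-L}$.

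We use the isotropic Boltzmann equation with tree-level $2\to2$ processes and without final-state blocking factors. Nothing is assumed about the shape of the $\chi$ distribution.

Standard Model particles are taken to thermalize promptly. Their temperature is $T=(1-\delta)^{1/4}T_r$, where $T_r$ is the temperature that corresponds to $\rho_r$. The evolution starts with no $\chi$ particles at $T_r=T_{\max}\gg T_{RH}$.

We assume $6m_\phi T_{\max}\ll M_{Z'}^2$, so that collisions involving a particle of thermal energy are contact interactions. Two decay products can collide above $M_{Z'}$, and for these collisions we keep the propagators.

Consider massless particles of energies $p,k$ and invariant mass squared $s$. Let $1-x$ be the squared momentum transfer divided by $s$. Decomposing an outgoing momentum along and transverse to the incoming ones gives its energy,

$$p'=xp+(1-x)k+\sqrt{x(1-x)(4pk-s)}\,\cos\vartheta ,\tag{7}$$

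where the azimuth $\vartheta$ is uniform. The angular average of $s$ times the relative velocity is $8pk/3$.

**Scattering on the plasma.** Each of the five Weyl leptons has $d\sigma/dx=s/(\pi\Lambda^4)$ for equal helicities, and $x^2$ times this for opposite helicities. Each helicity state carries $7/86$ of the plasma energy. In the units of Section III, the scattering rate $\gamma$ is therefore

$$\frac{d\gamma}{dx}=(1-\delta)\,\lambda p\,(1+x^2),\qquad \lambda=\frac{\rho_r}{p_*},\qquad p_*=\frac{129\pi}{140}\,\frac{\Lambda^4}{\Gamma M_P^2}.\tag{8}$$

The plasma is opaque above the momentum $p_*$. We define the opacity

$$\xi=\bar E/p_* .\tag{9}$$

**Collisions between singlets.** Let $\sigma_0=4s/(\pi\Lambda^4)$, and let $\zeta(s)$ be the modulus of the $s$-channel propagator divided by its contact value. The corresponding spacelike factors are at most one. Hence

$$\frac{d\sigma_{\chi\chi}}{dx}\le2\sigma_0,\qquad \frac{d\sigma_{\chi\bar\chi}}{dx}\le(1+\zeta)^2x^2\sigma_0,\qquad \sigma_{\rm ann}=\frac{Q}{12}\,\zeta^2\sigma_0 .\tag{10}$$

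Here $Q$ sums the squared charges of the open fermion channels, and $5\le Q\le36$. Each $\chi$ helicity carries the energy density $\delta\rho_r/2$. Whatever its spectrum, a cross section $\sigma_0$ corresponds to the rate $\frac{172}{35}\delta\lambda p$.

**Thermal production.** Lepton annihilation creates $\chi$ particles at the comoving rate $(1-\delta)^2\dot N_0$, where

$$\dot N_0=\frac7{129}\,\lambda\rho_ra^3 .\tag{11}$$

Thus $N_0$ is the usual ultraviolet freeze-in number [15,16].

The energy-weighted Fermi–Dirac moments are $\langle k\rangle=\kappa_1T$ and $\langle k^2\rangle=\kappa_2T^2$, with $\kappa_1=4.106$ and $\kappa_2=20.81$. In production, Eq. (7) is averaged with weight $\frac32[x^2+(1-x)^2]$, and the rate-weighted angular average replaces $s$ by $3pk$. The new particles have

$$\langle p'\rangle=\kappa_1T,\qquad \langle p'^2\rangle=\left(\tfrac7{10}\kappa_2+\tfrac38\kappa_1^2\right)T^2=(4.571\,T)^2 .\tag{12}$$

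Equation (11) integrates to $N_0=\frac7{129}J\Phi/p_*$, up to a relative correction of order $(T_{RH}/T_{\max})^4$. For $\delta=0$ the final comoving entropy is $S_0=1.83\,g_*^{1/4}\Phi\,(\sqrt{8\pi}\,\Gamma M_P)^{-1/2}$ [14], that is, $\Phi/S_0=0.70\,T_{RH}$. The freeze-in yield is therefore

$$Y_0=N_0/S_0=0.038\,J\,T_{RH}/p_* .\tag{13}$$

By (5e), the observed value $m_\chi Y_0=0.437$ eV requires

$$p_*=(0.042\text{–}0.052)\;T_{RH}\;\frac{m_\chi}{\rm eV}.\tag{14}$$

The relic abundance thus fixes the opacity of the plasma to the decay products.

## V. WDM Production During Reheating for Arbitrary Branching Ratio

We use the comoving momentum $q=ap$ and the depth $\tau(t,t_1)=\int_t^{t_1}(\lambda/a)\,dt'$. Note that $a(t)\bar E\,\tau=\xi D(t,t_1)$. The discussion has four parts.

### A. Exact solution at first order in B

Consider two-body decays, at first order in $B$ and leading order in $T/p_*$. Only the process (8) then acts on the decay products, and it sends $q$ to $xq$. This is a linear fragmentation equation, for which the method of moments is standard [17].

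For particles injected at $q_0$, the moments $M_\nu=\langle q^\nu\rangle$ obey

$$\frac{dM_\nu}{d\tau}=-\mu(\nu)M_{\nu+1},\qquad \mu(\nu)=\int_0^1(1+x^2)(1-x^\nu)\,dx=\frac43\,\frac{\nu(\nu+5/2)}{(\nu+1)(\nu+3)} .\tag{15}$$

Since $M_\nu\le q_0^\nu$ and $\mu<4/3$, the Taylor series in $\tau$ converges to the solution:

$$M_\nu=q_0^\nu\;{}_2F_2\!\left(\nu,\nu+\tfrac52;\nu+1,\nu+3;-z_0\right),\qquad z_0=\tfrac43q_0\tau .\tag{16}$$

Taking $\nu=1$ and summing over injection times gives, for any opacity,

$$\Delta N_{\rm eff}=\frac{43}{7}B\,\Big\langle F\big(\tfrac43\xi D(t)\big)\Big\rangle_R,\qquad F(z)=\frac6{5z}\Big[1-{}_1F_1\big(\tfrac52;3;-z\big)\Big].\tag{17}$$

For $\xi\to0$ this is the collisionless result. For $\xi\gg1$, Eq. (5c) gives

$$\Delta N_{\rm eff}\to\frac{43}{7}\,\frac{9L}{10}\,\frac B\xi=(10\text{–}27)\,\frac B\xi .\tag{18}$$

The spectrum also has a simple limit. The function ${}_2F_2$ in Eq. (16) is the mean of $e^{-z_0XX'}$, where $X$ and $X'$ are independent beta variables with parameters $(\nu,1)$ and $(\nu+\frac52,\frac12)$. Setting $z=\frac43q\tau$ and integrating over $X$, we find as $z_0\to\infty$

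$$\langle z^\nu\rangle\to\Gamma(\nu+1)\langle X'^{-\nu}\rangle=\frac{3\sqrt\pi}{8}\,\frac{\Gamma(\nu+1)\Gamma(\nu+3)}{\Gamma(\nu+5/2)} .$$

By the standard Mellin transform of $e^{-z}K_1(z)$, these are the moments of

$$P(z)=\tfrac38\,z\,e^{-z/2}K_1(z/2).\tag{19}$$

The decay products have lost all memory of $m_\phi$.

Their number relative to $N_0$ is $129B/(7J\xi)$. Together with Eq. (18), this fixes their present mean velocity when freeze-in supplies the dark matter:

$$\langle v\rangle=\tfrac3{10}JL\,\rho_\nu/\rho_{\rm DM}\simeq(1\text{–}4)\times10^{-5}.$$

Here $\rho_\nu$ is the present density of one massless neutrino species. The survivors form a small hot component whose velocity is independent of $m_\chi$, $m_\phi$, $\Lambda$ and $B$.

### B. A bound to all orders in B

For $B\sim1$, collisions between singlets can lift slow particles to high momentum, and the plasma is depleted by the factor $1-\delta$. We now control these effects, for an arbitrary injection spectrum.

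For $0<\alpha<1$, put $\beta=1-\alpha$ and

$$\psi_n=\int_0^1x^n\,[x^\alpha+(1-x)^\alpha-1]\,dx,\qquad \Psi(\alpha)=\frac{172}{35}\left[2\psi_0+\frac{5\psi_2}{5-12\psi_2}\right].$$

Choose $0<\bar\delta<1$, and set $c=7(1-\bar\delta)/(12\beta)$ and $A=12c\xi/25$. Suppose that

$$(1-\bar\delta)\,\mu(\alpha)\ge\bar\delta\,\Psi(\alpha),\qquad \delta_m\equiv B\,\frac{(1+A)^\alpha-1}{\alpha A}+(1+10\bar\delta)\frac{T_{\max}}{4p_*}<\bar\delta .\tag{20}$$

We show that the solution of the nonlinear Boltzmann equation then obeys

$$\delta(t)\le\delta_m\ \text{ at all times},\qquad \delta_\infty\le B\left(\frac{L}{c\,\xi}\right)^{\beta}+5.5\,(1+10\bar\delta)\,Y_0 .\tag{21}$$

The derivation uses a collision inequality for a test function, in the spirit of Povzner [18]. Fix a time $t_1$ up to which $\delta\le\bar\delta$. Let $U(t)$ be the sum, over all $\chi$ particles in a unit comoving volume, of

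$$u(q,t)=q\,[1+cq\,\tau(t,t_1)]^{-\beta}.$$

Initially $U=0$. At $t_1$ it equals the comoving energy $\delta R$.

The function $u$ is concave in $q$, with $u(0)=0$ and $0<\partial_qu\le1$. In particular it is subadditive. With $r=1/(1+cq\tau)$, convexity in $r$ gives the key inequality

$$\frac{u(xq)}{u(q)}=x\,[x+r(1-x)]^{-\beta}\le rx+(1-r)x^\alpha .\tag{22}$$

By Eq. (7) and concavity, a collision with a partner of momentum $q_2$ gives, on average over the azimuth,

$$\langle u(q')\rangle\le u\big(xq+(1-x)q_2\big)\le u(xq)+u\big((1-x)q_2\big).\tag{23}$$

We now list what a particle of momentum $q$ contributes to $\dot U$, in units of $(\lambda/a)\,q\,u(q)$.

*(i) Explicit time dependence.* The derivative $\partial_tu$ contributes $\beta cr$.

*(ii) Scattering on the plasma.* By Eqs. (8), (22) and (23), this contributes at most

$$-(1-\delta)\left[\tfrac7{12}r+(1-r)\mu(\alpha)\right],$$

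where we used $\mu(1)=7/12$. The last term of Eq. (23) describes heating by the plasma, and is counted as a source below.

*(iii) Collisions between singlets.* Apply Eq. (23) to both outgoing particles. The change in $U$ is at most a sum of one term for each incoming particle, namely

$$u(xq)+u\big((1-x)q\big)-u(q)\le(1-r)\,[x^\alpha+(1-x)^\alpha-1]\,u(q).$$

The right side is non-negative, so we may use the upper bounds in Eq. (10). Annihilation removes $u(q)\ge(1-r)u(q)$, and has $Q\ge5$. Since $\psi_2<1/3$, maximizing over $\zeta$ gives

$$\psi_2(1+\zeta)^2-\tfrac5{12}\zeta^2\le\frac{5\psi_2}{5-12\psi_2}.$$

The total is therefore at most $(1-r)\,\delta\,\Psi(\alpha)$, even on the $Z'$ resonance.

Annihilation into $Z'$ pairs can only lower this estimate. Each $Z'$ returns to $\chi\bar\chi$ with probability below $1/4$, so the products contribute on average at most $u\big((q+q_2)/4\big)\le u(q)+u(q_2)$.

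The sum of (i)–(iii) is at most

$$r\left[\beta c-\tfrac7{12}(1-\delta)\right]+(1-r)\big[\delta\,\Psi(\alpha)-(1-\delta)\mu(\alpha)\big].$$

Both brackets are non-positive for $\delta\le\bar\delta$, by the choice of $c$ and Eq. (20). Hence $U$ grows only through its sources.

Thermal production adds at most $(1-\delta)^2\kappa_1aT\dot N_0$. Heating by the plasma adds at most

$$\tfrac7{12}(1-\delta)\,\lambda\kappa_1T\,\delta R=\tfrac{43}4\,\delta(1-\delta)\,\kappa_1aT\dot N_0 .$$

Together they add at most $(1+10\bar\delta)\dot E_0$, where $\dot E_0\equiv\kappa_1aT_r\dot N_0$.

Decays inject particles at the rate $B\dot R/(a\bar E)$. By concavity, each adds on average at most $u(a\bar E)$. Integrating up to $t_1$, we obtain

$$\delta(t_1)\le\frac{B}{R(t_1)}\int_0^{t_1}\frac{\dot R\,dt}{[1+c\,\xi D(t,t_1)]^\beta}+(1+10\bar\delta)\frac{E_0(t_1)}{R(t_1)} .\tag{24}$$

By (5b), the first term is at most $B\int_0^1(1+Av)^{-\beta}dv$, which is the first term of $\delta_m$. By (5d),

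$$\frac{E_0}{R}\le\frac7{129}\,\frac{27}{25}\,\kappa_1\frac{T_{\max}}{p_*}<\frac{T_{\max}}{4p_*}.$$

Thus $\delta(t_1)\le\delta_m<\bar\delta$. Since $\delta$ is continuous and starts at zero, it can never reach $\bar\delta$. This proves the first part of Eq. (21).

For the second part, let $t_1\to\infty$ in Eq. (24). Jensen's inequality gives $\langle D^{-\beta}\rangle_R\le L^\beta$. Because $aT_r$ increases and $S_0=4R/(3aT_r)$ at late times, we also have $E_0/R\le\frac43\kappa_1Y_0<5.5\,Y_0$. This completes the derivation.

The bound is close to optimal at large opacity. For $\xi\to\infty$ with $T_{\max}/p_*=O(1/\xi)$, one may take $\alpha$ and $\bar\delta$ of order $\xi^{-1}\ln\xi$. The term proportional to $B$ in Eq. (21) then tends to $12LB/(7\xi)$, only $40/21$ times the exact linear result.

### C. Relic abundance and spectrum

We can now state the main result. Let

$$\xi\ge2000,\qquad T_{\max}\le p_*/100,\qquad T_{RH}\le p_*/2000 .$$

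By Eq. (14), the last condition holds for $m_\chi\gtrsim50$ keV. Then, **for every $0\le B\le1$,**

$$\boxed{\;\Delta N_{\rm eff}\le0.086\,B\left(\frac{2000}{\xi}\right)^{3/4}+45\,Y_0<0.09,\qquad 0.94\le\frac{Y_\chi}{Y_0}\le1.03\;}\tag{25}$$

where $Y_\chi$ is the full yield. Moreover, at least 97% of the relic particles are unscattered freeze-in particles, whose r.m.s. momentum is at most $4.6\,T_\nu$.

To check the first inequality, take $\alpha=1/4$ and $\bar\delta=0.028$. Then

$$\mu=\tfrac{44}{195},\qquad \psi_0=\tfrac35,\qquad \psi_2=\tfrac{113}{585},\qquad \Psi=7.667,\qquad c=0.756 .$$

The first condition in Eq. (20) reads $0.2193\ge0.2147$. The quantity $\delta_m$ decreases with $A$, and $A\ge725.76$, so $\delta_m\le0.0232+0.0032<\bar\delta$. Equations (21) and (5c) give

$$\delta_\infty\le B\,(6.4/\xi)^{3/4}+7.04\,Y_0<0.0136 .$$

Inserting this in Eq. (1) gives the bound on $\Delta N_{\rm eff}$.

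For the abundance, Eqs. (11) and (5a) bound the number injected by decays:

$$\frac{\dot N_{\rm inj}}{\dot N_0}=\frac{129\,B}{7\,G\,\xi}\le38.4\,\frac B\xi\le0.0192 .$$

Elastic collisions conserve number and annihilation lowers it, so $N_\chi\le1.0192\,N_0$. The final entropy is $(1-\delta_\infty)^{3/4}S_0$, and therefore $Y_\chi\le1.03\,Y_0$.

For the lower bound we count the thermally produced particles that never collide. Their collisions are contact interactions, with total rate at most

$$\left[\tfrac43+\tfrac{172}{35}\,\bar\delta\left(2+\tfrac43+3\right)\right]\lambda p<\tfrac94\lambda p .$$

By (5c), a particle born with momentum $p$ collides with probability below $2.7\,p/p_*$.

By (5a), $T_r\le T_{RH}\,[4/(15t)]^{1/4}$. The production weight is $Ge^{-t}$ with $G$ non-decreasing, so the mean of this decreasing bound is at most its mean with weight $e^{-t}$:

$$(4/15)^{1/4}\,\Gamma(3/4)\,T_{RH}<0.89\,T_{RH}.$$

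With Eq. (12), fewer than $10\,N_0T_{RH}/p_*\le0.005\,N_0$ of these particles ever collide. At least $[(1-\delta_m)^2-0.005]N_0>0.94\,N_0$ remain, which completes Eq. (25).

All other particles number at most $(0.0192+0.005)N_0$, under 3% of the total. Finally, apply Eq. (12) with $aT_r$ increasing. Allowing for the collided fraction and for $T_r/T=(1-\delta_\infty)^{-1/4}$ raises $4.571$ to at most $4.6$.

### D. A gravitationally coupled modulus

For two-body decays with $\Gamma=b\,m_\phi^3/M_P^2$, the Planck mass cancels from the opacity:

$$\xi=\frac{70\,b}{129\pi}\left(\frac{m_\phi}{\Lambda}\right)^4 .\tag{26}$$

For $b=1/(16\pi)$, the condition $\xi\ge2000$ is met if $m_\phi\ge28\,\Lambda$.

Take $m_\chi=80$ keV and $T_{RH}=15$ MeV, so that $m_\phi=310$ TeV. Equations (8) and (14) give

$$p_*\simeq50\text{–}63\ {\rm GeV},\qquad \Lambda\simeq10\text{–}11\ {\rm TeV},\qquad \xi\simeq2500\text{–}3100 .$$

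The ranges come from (5e). By Eq. (25), a shift of at most 2% in $\Lambda$ restores the observed abundance for any $B$. All the conditions hold for $T_{\max}=0.4$ GeV and $M_{Z'}$ of several TeV. We obtain $\Delta N_{\rm eff}<0.08$ even at $B=1$, while the first-order result (18) is about $(0.003\text{–}0.011)B$.

For the warm component we use the criterion of Ref. [19], which matches the r.m.s. velocity to that of a thermal relic of mass $m_{\rm WDM}$:

$$m_\chi>22.4\ {\rm keV}\left(\frac{m_{\rm WDM}}{6\ {\rm keV}}\right)^{4/3}\frac{p_{\rm rms}}{3.6\,T}\left(\frac{106.75}{g_*}\right)^{1/3}.$$

With their limit $m_{\rm WDM}>6.8$ keV, any $m_\chi\ge73$ keV is sufficient.

The decay products make up at most about $1.3B$ percent of the dark matter. At $B=1$ this corresponds to an effective sterile neutrino mass of about 0.14 eV, compared with the Planck limit of 0.65 eV [1]. This last comparison is only indicative, since the spectrum is not thermal.

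## VI. Conclusion

The $B-L$ singlet can be the dark matter without any suppression of the branching ratio of the field that reheats the Universe. Thermal singlets are almost collisionless, while the decay products of a heavy modulus return nearly all their energy to the plasma. For $\xi\ge2000$ the dark radiation limit $B<0.017$ is lifted entirely, and the abundance stays within 6% of its freeze-in value. The decays leave a hot component, at the percent level for $B\sim1$ in our example, whose first-order spectrum is given by Eq. (19).

The inequalities hold for the kinetic equation specified in Section IV, which has fixed $g_*$ and omits Pauli blocking and higher-order processes. In our example only about $10^{-3}$ of the final radiation energy is injected above 30 MeV, where further species become important. The nonlinear bound also needs an initial plasma with $T_{\max}\lesssim0.5$ GeV, lower than the 10 GeV adopted in Ref. [2], and we have not extended it to higher temperatures. We have not fitted the hot component to structure data or reanalysed collider and stellar limits on the $Z'$.
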